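\documentclass[11pt]{article}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[bookmarksnumbered,hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\BSU}{B\mathrm{SU}}
\newcommand{\BU}{B\mathrm U}
\newcommand{\UU}{\mathrm U}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Emb}{\mathrm{Emb}_1}
\newcommand{\Tel}{\operatorname{Tel}}
\newcommand{\hofib}{\operatorname{hofib}}
\newcommand{\ch}{\operatorname{ch}}
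\newcommand{\one}{\mathbf{1}}
\newcommand{\Bun}{\mathcal B}
\newcommand{\Cun}{\mathcal C}
\newcommand{\bk}{\mathbf k}
\newcommand{\bm}{\mathbf m}
\newcommand{\bg}{\mathbf g}
\newcommand{\bn}{\mathbf n}
\newcommand{\arx}[1]{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\title{Matrix Grassmannians, embedding multiplicities\\ and UHF stabilization without coprimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The unital subalgebras $M_k\subset M_{km}$ form a matrix Grassmannian. Ershov proved that its telescope is $\BSU$ whenever both ranks increase and remain coprime. We remove the coprimality hypothesis. If no prime divides both ranks to an unbounded power, a complete homotopy invariant of the telescope is the unordered pair of supernatural limits of the ranks, restricted to their common primes. Among all towers in which both ranks increase, we determine those that give $H$-spaces. At fixed core rank, one integer decides all multiplicities in the stable range, for every Brauer class. It gives criteria for embedding in, and for trivialization by, an arbitrary UHF algebra. The multiplicities that work for all $M_k$-bundles in dimension $d$ are exactly the multiples of $k^{\lfloor d/2\rfloor}$.
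\end{abstract}

\section{Introduction}

An embedding of an $M_k$-bundle in the trivial $M_{km}$-bundle is described by a map to the matrix Grassmannian $\Gr_{k,m}$ of subalgebras $M_k\subset M_{km}$. Ershov developed the stable theory of these embeddings for coprime $k$ and $m$. Along a divisibility tower of coprime pairs with $k_i,m_i\to\infty$, the telescope of the Grassmannians does not depend on the tower and is the $H$-space $\BSU_\otimes$ \cite[Theorem~3.3]{E}. For fixed $k$ and $\ell\ge2$ prime to $k$, a bundle has a coprime embedding exactly when its tensor product with $M_{\ell^\infty}$ is trivial \cite[Theorem~4.2]{E}. The coprime theory is continued in \cite{obstruct,lax}.

Less is known when the ranks share a prime. The homotopy groups of $\Gr_{k,m}$ in the stable range depend only on $(k,m)$ \cite[Section~3]{E}. For zero Brauer class there is a $K$-theoretic test for a prescribed large multiplicity \cite[Corollary~2.3]{obstruct}. Embedding at some multiplicity $\ell^N$ is equivalent to trivialization by $M_{\ell^\infty}$ for every $\ell\ge2$ \cite[Proposition~6.1]{obstruct}.

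Our main result classifies the telescopes. A tower with $k_i,m_i\to\infty$ has supernatural limits $\bk,\bm$ and a telescope $\Gr_{\bk,\bm}$. Let $\bk^\circ,\bm^\circ$ be obtained by keeping, with their exponents, only the primes that divide both limits. Suppose that no prime has infinite exponent in both. Theorem~\ref{thm:main} states that
\[
 \Gr_{\bk,\bm}\simeq\Gr_{\bk',\bm'}
 \quad\Longleftrightarrow\quad
 \{\bk^\circ,\bm^\circ\}=\{\bk'^{\circ},\bm'^{\circ}\}.
\]
The hypothesis holds for every tower with bounded $(k_i,m_i)$, and thus for every telescope with finitely generated homotopy groups. The coprime towers form the class $\{1,1\}$. Each greatest common divisor larger than one gives infinitely many homotopy types with the same homotopy groups. With no restriction on the exponents, Theorem~\ref{thm:H} shows that the telescope is an $H$-space exactly when every common prime has infinite exponent in both limits.

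The proof, in Sections~\ref{sec:pairs}--\ref{sec:stable}, has two steps. Maps from modified projective spaces recover the two exponents at each common prime, without their order. Congruences in degrees four and six then show that an equivalence which exchanges the two factors at one prime exchanges them at all primes. Signs attached to primes were used by Rector \cite{Rector} to distinguish loop structures on $S^3$. Our degree-four congruence is of the kind found by Woodward \cite{Woodward} for projective bundles.

Sections~\ref{sec:index} and~\ref{sec:uhf} treat a single $M_k$-bundle $\Bun$, of any Brauer class, over a base of dimension $d$. Let $e(\Bun)$ be the greatest common divisor of its embedding multiplicities. We show that $e(\Bun)$ divides $k^{\lfloor d/2\rfloor}$ and that equality occurs. For every UHF algebra $M_\bm$ we prove
\begin{align*}
 \Bun\text{ embeds in }X\times(M_k\otimes M_\bm)&\quad\Longleftrightarrow\quad e(\Bun)\mid\bm,\\
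 \Bun\otimes M_\bm\text{ is trivial}&\quad\Longleftrightarrow\quad e(\Bun\otimes M_n)\mid\bm/n .
\end{align*}
Here $n$ is the part of $\bm$ at those primes of $k$ which have finite exponent in $\bm$. The two properties agree for all bundles exactly when $n=1$, as happens for $\bm=\ell^\infty$.

\paragraph{Conventions.}
Unless stated otherwise, $X$ is a connected finite CW complex and $k\ge2$. Embeddings are unital $*$-homomorphisms. Automorphism groups carry the point-norm topology, and classifying spaces classify numerable bundles. As in \cite{E}, $\one^s$ and $\underline M_s$ denote trivial bundles. A supernatural number is a formal product $\bn=\prod_p p^{v_p(\bn)}$ with $0\le v_p(\bn)\le\infty$. It is \emph{infinite} if it is not an integer, and then $M_\bn$ is the corresponding UHF algebra. The group of rationals with denominator dividing $\bn$ is $\Lambda(\bn)$. The Bott generator $\beta\in\widetilde K^0(S^{2j})$ has Chern character one on the fundamental class. We use Bott's calculation $\pi_{2j-1}\UU(n)=\Z$ and $\pi_{2j-2}\UU(n)=0$ for $1\le j\le n$ \cite{Bott}.

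\section{Embedded pairs and twisted factors}\label{sec:pairs}

We use the terminology of \cite[Section~2]{E}. An embedded pair of type $(k,m)$ is an $M_k$-bundle, its \emph{core}, with an embedding in $\underline M_{km}$. The integer $m$ is its \emph{multiplicity}. The ambient algebra is the tensor product of the core and its commutant. An isomorphism of pairs may use any automorphism of the ambient bundle, so it amounts to an isomorphism of cores and an isomorphism of commutants. Put
\begin{align*}
 \Fr_{k,m}&=\Emb(M_k,M_{km})=\UU(km)/(1_k\otimes\UU(m)),\\
 \Gr_{k,m}&=\Fr_{k,m}/\PU(k)=\PU(km)/(\PU(k)\times\PU(m)).
\end{align*}
The embeddings of a given core are the sections of an associated bundle with fibre $\Fr_{k,m}$. Every pair is pulled back from the universal pair on $\Gr_{k,m}$.

For $j\le n$ identify $\pi_{2j-1}\UU(n)$ with $\Lambda(n)$ by sending the clutching map of a bundle of class $n+t\beta$ to $t/n$. Tensoring with an identity matrix then induces an inclusion of subgroups of $\Q$. The homotopy sequence of the frame space gives
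\begin{equation}\label{eq:frames}
 \pi_{2j-1}\Fr_{k,m}=\Lambda(km)/\Lambda(m),\qquad
 \pi_{2j}\Fr_{k,m}=0\qquad(1\le j\le m).
\end{equation}
Amplification of the multiplicity acts on these groups through the inclusions.

Without coprimality the core can have nonzero Brauer class, so we use twisted vector bundles \cite{Karoubi,AW}. Replace $X$ by a homotopy equivalent finite simplicial complex of the same dimension, covered by its open stars. Let $\alpha$ be a \v Cech $2$-cocycle of continuous $\UU(1)$-valued functions. An $\alpha$-twisted bundle is given by unitary transition functions whose coboundary is $\alpha$. Write $K_\alpha(X)$ for the Grothendieck group of these bundles, so that $\alpha=1$ gives $K^0(X)$. If $V,V'$ are $\alpha$-twisted and $W$ is $\alpha^{-1}$-twisted, then $\Hom(V,V')$ and $V\otimes W$ are ordinary bundles. Lifting transition functions expresses any $M_k$-bundle as $\End(V)$, where $V$ has rank $k$ and $\alpha$ is any cocycle representing the Brauer class. When $H^3(X;\Z)=0$ we take $\alpha=1$.

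The next two lemmas are the twisted forms of the usual stable range and of \cite[Lemma~5.1]{E} and \cite[Corollary~2.3]{obstruct}.

\begin{lemma}[Stable range]\label{lem:range}
A class of rank $s\ge1$ in $K_\alpha(X)$ is represented by a twisted bundle if $\dim X\le2s+1$. The representative is unique up to isomorphism if $\dim X\le2s$.
\end{lemma}
\begin{proof}
Write the class as $[E]-[F]$, with $F$ of rank $f$. The isometries $F_x\to E_x$ form an ordinary fibre bundle whose fibre $\UU(s+f)/\UU(s)$ is $2s$-connected. In dimension at most $2s+1$ it has a section, and the orthogonal complement of the image represents the class. If $[W]=[W']$, then $W\oplus F\cong W'\oplus F$ for some $F$. Thus $W$ and $W'$ are the complements of two isometric embeddings of $F$ in one twisted bundle. In dimension at most $2s$ these embeddings are homotopic, so their complements are isomorphic.
\end{proof}

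\begin{lemma}[Twisted multiplicity bundle]\label{lem:mult}
Let $V$ be $\alpha$-twisted of rank $k$. Then $\End(V)$ embeds in $\underline M_{km}$ if and only if $V\otimes W\cong\one^{km}$ for some $\alpha^{-1}$-twisted bundle $W$. This implies
\begin{equation}\label{eq:ideal}
 km\in[V]\,K_{\alpha^{-1}}(X)\subset K^0(X),
\end{equation}
and it follows from \eqref{eq:ideal} when $\dim X\le2m+1$.
\end{lemma}
\begin{proof}
Given an embedding, form the rank-$m$ bundle of intertwiners $\Hom_{\End(V)}(V,\one^{km})$ on each chart. Precomposition with the inverse transition functions of $V$ makes these into an $\alpha^{-1}$-twisted bundle $W$. Evaluation is an isomorphism $V\otimes W\to\one^{km}$, and it identifies the commutant with $\End(W)$. Conversely, a trivialization can be made unitary by polar decomposition, and the action on the first factor is then an embedding.

A solution of $[V]w=km$ has rank $m$. If $\dim X\le2m+1$, it is the class of some $W$ by Lemma~\ref{lem:range}. Since $2m+1\le2km$, the same lemma shows that $V\otimes W$ is trivial.
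\end{proof}

\begin{proposition}\label{prop:pairs}
Let $\dim X\le2\min(k,m)$. The isomorphism classes of embedded pairs of type $(k,m)$ with core of Brauer class $[\alpha]$ correspond to the solutions of
\[
 vw=km,\qquad v\in K_\alpha(X)\text{ of rank }k,\quad w\in K_{\alpha^{-1}}(X)\text{ of rank }m,
\]
where two solutions are identified if $v'=[L]v$ and $w'=[L']w$ for line bundles $L,L'$.
\end{proposition}
\begin{proof}
By the two lemmas, every pair gives a solution, and every solution gives a pair with core $\End(V)$ and commutant $\End(W)$. The classes $v,w$ determine $V,W$. An isomorphism $\End(V)\cong\End(V')$ exists exactly when $V'\cong V\otimes L$ for a line $L$, namely the line of intertwiners in $\Hom(V,V')$. The same holds for the commutant.
\end{proof}

For coprime ranks, \cite[Lemma~2.3]{E} normalizes these solutions to $(ku,mu^{-1})$ with $u$ an integral unit. In general $v/k$ has denominators. The next section uses them to distinguish the telescopes.

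\section{Stable classification for arbitrary ranks}\label{sec:stable}

Amplification $\Gr_{k,m}\to\Gr_{kr,ms}$ tensors the core with $M_r$ and the commutant with $M_s$. With lexicographic tensor coordinates these maps compose strictly. Given supernatural $\bk,\bm\ne1$, choose a divisibility tower $(k_i,m_i)$ with these limits and put $\Gr_{\bk,\bm}=\Tel_i\Gr_{k_i,m_i}$. This space has CW type. Any two such towers interleave, so its homotopy type depends only on $\bk,\bm$. There are amplification maps $\Gr_{\bk,\bm}\to\Gr_{\bk',\bm'}$ when $\bk\mid\bk'$ and $\bm\mid\bm'$. Passing to commutants gives the \emph{exchange} $\Gr_{\bk,\bm}\cong\Gr_{\bm,\bk}$. A map from a finite complex to the telescope deforms into every sufficiently late stage.

\begin{definition}
Put $\bg=\gcd(\bk,\bm)$. The primes dividing $\bg$ are the \emph{common primes}. The \emph{reduced pair} consists of
\[
 \bk^\circ=\prod_{p\mid\bg}p^{v_p(\bk)},\qquad \bm^\circ=\prod_{p\mid\bg}p^{v_p(\bm)}.
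\]
\end{definition}

We first put the homotopy calculation of \cite[Section~3]{E} in coordinates suited to the limit.

\begin{lemma}\label{lem:groups}
For infinite $\bk,\bm$ the homotopy groups of $\Gr_{\bk,\bm}$ are
\[
 \pi_{2j-1}=\frac{\Lambda(\bk\bm)}{\Lambda(\bk)+\Lambda(\bm)}\quad(j\ge1),\qquad
 \pi_2=\Lambda(\bg)/\Z,\qquad
 \pi_{2j}=\Lambda(\bg)\quad(j\ge2).
\]
An even sphere with core $\End(V)$, $[V]=k+t\beta$, has coordinate $t/k$. Amplification acts through the inclusions in $\Q$, and the exchange acts by $-1$ in even degrees. The description of $\pi_2$ also holds for finite $\bk$.
\end{lemma}
\begin{proof}
In the coordinates of Section~\ref{sec:pairs} we have $\pi_1\PU(n)=\Lambda(n)/\Z$ and $\pi_{2j-1}\PU(n)=\Lambda(n)$ for $2\le j\le n$. The map $\PU(k)\times\PU(m)\to\PU(km)$ induces addition. For $j\le\min(k,m)$ the adjacent even groups vanish. Hence the kernel of addition in degree $2j-1$ is $\pi_{2j}\Gr_{k,m}$ and its cokernel is $\pi_{2j-1}\Gr_{k,m}$. The kernel consists of the pairs $(s,-s)$, whose entries are the clutching classes of the core and the commutant. Take the direct limit.
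\end{proof}

The even coordinates depend only on free homotopy classes, so base points play no role for them.

\begin{proposition}\label{prop:reduce}
For infinite $\bk,\bm$, the homotopy type of $\Gr_{\bk,\bm}$ depends only on the unordered pair $\{\bk^\circ,\bm^\circ\}$.
\end{proposition}
\begin{proof}
The odd groups in Lemma~\ref{lem:groups} are torsion. Their $p$-primary parts vanish unless $p$ is common, and they depend only on the exponents at $p$. An amplification between pairs of infinite numbers is therefore a homotopy equivalence if it preserves the reduced pair.

After an exchange, let $(\bk,\bm)$ and $(\bk',\bm')$ have the same ordered reduced pair. If there are infinitely many common primes, then $\bk^\circ,\bm^\circ$ are infinite, and $\Gr_{\bk^\circ,\bm^\circ}$ maps to both telescopes by equivalences. Otherwise choose distinct primes $r,s$ which are not common and which divide none of those among $\bk,\bm,\bk',\bm'$ that have finitely many prime divisors. Deleting $r$ and $s$ from $\bk,\bm$ leaves infinite numbers $\bk_1,\bm_1$. The amplifications
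\[
 (\bk,\bm)\longleftarrow(\bk_1,\bm_1)\longrightarrow(\bk_1r^\infty,\bm_1s^\infty)\longleftarrow(\bk^\circ r^\infty,\bm^\circ s^\infty)
\]
preserve the reduced pair. The same construction joins $(\bk',\bm')$ to the last pair.
\end{proof}

\subsection*{The exponents at one prime}
The group $\pi_2$ records the smaller exponent at a prime $p$. To find the larger one, let $Y(j,t)$, for $j\ge2$ and $t\ge0$, be obtained from $\CP^{j-1}$ by attaching a $2j$-cell along $p^t$ times the Hopf map. There is a map $Y(j,t)\to\CP^j$ which is the identity on $\CP^{j-1}$ and has degree $p^t$ on the top cell. Let $H$ be the pullback of the hyperplane line, and put $y=[H]-1$ and $\eta=c_1(H)$. The ring $K^0(Y(j,t))$ is additively free on $1,y,\dots,y^{j-1},\tau$, where $\tau$ is the Bott class of the top cell. The Chern character gives
\[
 y^j=p^t\tau,\qquad y\tau=\tau^2=0 .
\]

\begin{lemma}\label{lem:test}
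Let $v_p(k)=a\ge1$, $j\ge2$ and $0\le t\le a$. Let $V$ be a rank-$k$ bundle on $Y(j,t)$ with $c_1(V)=c\eta$ and $p\nmid c$. If $\End(V)$ embeds in $\underline M_{km}$, then $v_p(m)\ge ja-t$. For a suitable such $V$, every $m$ satisfying this inequality is a multiplicity.
\end{lemma}
\begin{proof}
Write $R=K^0(Y(j,t))$ and $[V]=k+x$. Since $x$ has leading term $cy$, the elements $1,x,\dots,x^{j-1},\tau$ form a basis of $R\otimes\Z_{(p)}$, and $x^j=c^jp^t\tau$. The only solution of $[V]w=km$ in $R\otimes\Q$ is
\[
 w=m\sum_{i=0}^{j}(-x/k)^i=\sum_{i=0}^{j-1}(-1)^i\frac m{k^i}\,x^i+(-1)^j\frac{mc^jp^t}{k^j}\,\tau .
\]
Since $ja-t\ge(j-1)a$, it is integral at $p$ exactly when $v_p(m)\ge ja-t$. Lemma~\ref{lem:mult} gives the first assertion.

Now let $c$ be the prime-to-$p$ part of $k\cdot j!$ and take $V=H^{\otimes c}\oplus\one^{k-1}$. Then $x=\sum_{i=1}^j\binom ci y^i$. The identity $\binom ci=\frac ci\binom{c-1}{i-1}$ shows that $x/k$ is integral at all primes other than $p$. Thus $w\in R$ whenever $v_p(m)\ge ja-t$. In that case $m\ge2^{j-1}\ge j$, so Lemma~\ref{lem:mult} gives an embedding.
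\end{proof}

\begin{proposition}[Recovery of the exponents]\label{prop:exponents}
Let $a=v_p(\bk)$ and $b=v_p(\bm)$ satisfy $0<a\le b$ and $a<\infty$. Let $j\ge2$ and $0\le t\le a$. There is a map $Y(j,t)\to\Gr_{\bk,\bm}$ whose restriction to $S^2$ has order divisible by $p^a$ if and only if $ja-t\le b$.

For all infinite $\bk,\bm$, the homotopy type of $\Gr_{\bk,\bm}$ determines $\bg$ and the unordered pair $\{v_p(\bk),v_p(\bm)\}$ at each common prime.
\end{proposition}
\begin{proof}
Move a map into a stage $(k,m)$ with $v_p(k)=a$. Its core is $\End(V)$ for an ordinary bundle with $c_1(V)=c\eta$. The restriction to $S^2$ has coordinate $c/k$ modulo $\Z$, whose order is divisible by $p^a$ exactly when $p\nmid c$. The first assertion now follows from Lemma~\ref{lem:test}.

The abstract group $\Lambda(\bg)/\Z$ determines $\bg$. If $v_p(\bg)=\infty$, both exponents are infinite. At any other common prime, an exchange arranges $a=v_p(\bg)\le b$. The numbers $ja-t$ run through all integers at least $a$, so the first assertion determines $b$.
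\end{proof}

\subsection*{Characteristic classes and the order of the factors}
The map $\BSU(k)\to B\PU(k)$ is a rational equivalence. Let $z_j\in H^{2j}(B\PU(k);\Q)$ be the class which pulls back to $\ch_j/k$. For an ordinary rank-$k$ bundle $V$ the classes of $\End(V)$ satisfy
\begin{equation}\label{eq:z}
 1+z_2+z_3+\cdots=e^{-c_1(V)/k}\,\ch(V)/k .
\end{equation}
Indeed this holds on $\BSU(k)\times\BU(1)$, which is rationally equivalent to $\BU(k)$ by tensor product. The classes $z_j$ of the core are unchanged by amplification. Rational cohomology takes a telescope to an inverse limit, so they define classes on $\Gr_{\bk,\bm}$. The value of $z_j$ on a $2j$-sphere is its coordinate in Lemma~\ref{lem:groups}.

For infinite $\bk,\bm$ we have
\begin{equation}\label{eq:H}
 H^4(\Gr_{\bk,\bm};\Q)=\Q z_2,\qquad H^6(\Gr_{\bk,\bm};\Q)=\Q z_3 .
\end{equation}
To see this, take a stage with $k,m\ge4$. The classes $z_2,z_3$ map its universal cover to $K(\Q,4)\times K(\Q,6)$, inducing isomorphisms on rational homotopy through degree seven. Hence \eqref{eq:H} holds on the cover. The cover is finite, so the rational cohomology of the stage injects in that of the cover. Pass to the limit.

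For a map $f$ from a complex with a single top cell, of dimension $2j$, write $z_j(f)$ for the value of $f^*z_j$ on that cell. We need two cases of \eqref{eq:z}. On $Y(2,t)$ the values of $\eta^2$, $\ch_2(y)$ and $\ch_2(\tau)$ are $p^t$, $p^t/2$ and $1$. If $f$ has core $\End(V)$, this gives
\begin{equation}\label{eq:four}
 [V]=k(1+sy)+n\tau,\qquad z_2(f)=\frac nk+\frac{p^t\,s(1-s)}2 .
\end{equation}
On $S^2\times S^4$, with Bott classes $\beta_1,\beta_2$ from the two factors, it gives
\begin{equation}\label{eq:six}
 [V]=k(1+s\beta_1+h\beta_2)+n\beta_1\beta_2,\qquad z_3(f)=\frac nk-sh .
\end{equation}
In both formulas $n$ is an integer and $s\bmod\Z$ is the coordinate of $f|S^2$. In the second, $h$ is the coordinate of $f|S^4$.

\begin{lemma}[Rigidity of the sign]\label{lem:sign}
Let $F:\Gr_{\bk,\bm}\to\Gr_{\bk',\bm'}$ be a homotopy equivalence, where all four numbers are infinite and $\bg$ has only finite exponents. For $j\ge2$, $F$ acts on $\pi_{2j}=\Lambda(\bg)$ by a sign $\varepsilon_j$. If some prime satisfies $0<v_p(\bk)<v_p(\bm)$ and $v_p(\bk')<v_p(\bm')$, then $\varepsilon_2=1$.
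\end{lemma}
\begin{proof}
Both pairs have the same $\bg$ by Proposition~\ref{prop:exponents}. An automorphism of $\Lambda(\bg)$ is multiplication by a rational number. Since the exponents are finite, this number is a unit at every prime, and so is $\pm1$. By \eqref{eq:H}, $F^*z_j=\varepsilon_jz_j$ for $j=2,3$.

Put $a=v_p(\bg)=v_p(\bk)=v_p(\bk')$. On the $p$-primary part $p^{-a}\Z_{(p)}/\Z_{(p)}$ of $\pi_2$, the map $F$ is multiplication by an integer $r$ prime to $p$. At every stage of either tower, the terms $n/k$ in \eqref{eq:four} and \eqref{eq:six} lie in $p^{-a}\Z_{(p)}$.

Since $v_p(\bm)\ge a+1$, Proposition~\ref{prop:exponents} supplies $f:Y(2,a-1)\to\Gr_{\bk,\bm}$ whose parameter $s$ in \eqref{eq:four} has $v_p(s)=-a$. Move $Ff$ into a finite stage and let $s'$ be its parameter. Then $S=p^as$ and $S'=p^as'$ are units of $\Z_{(p)}$, and $S'\equiv rS$ modulo $p^a$. Multiply the identity $z_2(Ff)=\varepsilon_2z_2(f)$ by $2p^{a+1}$. By \eqref{eq:four},
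\begin{equation}\label{eq:cong}
 S'(p^a-S')\equiv\varepsilon_2\,S(p^a-S)\pmod{2p\,\Z_{(p)}}.
\end{equation}
If $p=2$, both $S(2^a-S)$ and $S'(2^a-S')$ are congruent to the odd number $2^a-1$ modulo $4$. Hence $\varepsilon_2=1$.

If $p$ is odd, \eqref{eq:cong} gives $r^2\equiv\varepsilon_2$ modulo $p$. On $S^2\times S^4$ consider the rational classes
\[
 u=1+\frac{\beta_1}p+\frac{\beta_2}{p^a},\qquad
 u^{-1}=1-\frac{\beta_1}p-\frac{\beta_2}{p^a}+\frac{2\beta_1\beta_2}{p^{a+1}} .
\]
Choose a stage with $p^a\mid k$ and $p^{a+1}\mid m$. Then $ku$ and $mu^{-1}$ are integral and $k,m\ge3$. Lemmas~\ref{lem:range} and~\ref{lem:mult} give a map $f_1:S^2\times S^4\to\Gr_{k,m}$ with core $\End(V)$, $[V]=ku$. By \eqref{eq:six}, $z_3(f_1)=-p^{-a-1}$. The parameters of $Ff_1$ are $s'\equiv r/p$ modulo $\Z_{(p)}$ and $h'=\varepsilon_2p^{-a}$. Therefore
\[
 -\varepsilon_3\,p^{-a-1}=z_3(Ff_1)\equiv-r\varepsilon_2\,p^{-a-1}\pmod{p^{-a}\Z_{(p)}}.
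\]
Thus $r\equiv\pm1$ and $\varepsilon_2\equiv r^2\equiv1$ modulo $p$. As $p$ is odd, $\varepsilon_2=1$.
\end{proof}

\begin{theorem}[Classification of the telescopes]\label{thm:main}
Let $\bk,\bm,\bk',\bm'$ be infinite supernatural numbers, and suppose that no prime has infinite exponent in both $\bk$ and $\bm$. Then $\Gr_{\bk,\bm}$ and $\Gr_{\bk',\bm'}$ are homotopy equivalent if and only if
\[
 (\bk'^\circ,\bm'^\circ)=(\bk^\circ,\bm^\circ)\qquad\text{or}\qquad(\bk'^\circ,\bm'^\circ)=(\bm^\circ,\bk^\circ).
\]
\end{theorem}
\begin{proof}
Sufficiency is Proposition~\ref{prop:reduce}. Let $F$ be an equivalence. By Proposition~\ref{prop:exponents}, the two pairs have the same common primes and the same unordered exponents at each of them. At a common prime with unequal exponents put $\sigma_p=1$ if $v_p(\bk)<v_p(\bm)$ and $\sigma_p=-1$ otherwise. Define $\sigma_p'$ in the same way for the second pair.

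Compose $F$ with the exchange on the source if $\sigma_p=-1$, and with the exchange on the target if $\sigma'_p=-1$. The composite satisfies the hypothesis of Lemma~\ref{lem:sign} at $p$ and acts on $\pi_4$ by $\sigma_p\sigma_p'\varepsilon_2$, where $\varepsilon_2$ is the sign of $F$. Hence $\sigma'_p=\varepsilon_2\sigma_p$ for every such $p$. The two values of $\varepsilon_2$ give the two alternatives.
\end{proof}

\begin{example}
The telescopes of $(2\cdot3^\infty,\,2^b\cdot5^\infty)$, $1\le b<\infty$, have the same homotopy groups and are pairwise inequivalent.

The telescopes of $(6\cdot5^\infty,\,36\cdot7^\infty)$ and $(12\cdot5^\infty,\,18\cdot7^\infty)$ are also inequivalent, although their localizations agree at every prime. Localization applies because each stage is a homogeneous space of a connected group with connected stabilizer, and hence is simple. Both pairs amplify to $(12\cdot5^\infty,\,36\cdot7^\infty)$, and by Lemma~\ref{lem:groups} these maps are equivalences at odd primes. After exchanging the second pair, both amplify to $(18\cdot35^\infty,\,36\cdot35^\infty)$ by equivalences at $2$.
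\end{example}

\subsection*{The towers that carry a product}
The next statement needs no hypothesis on the exponents.

\begin{theorem}\label{thm:H}
For infinite $\bk,\bm$, the space $\Gr_{\bk,\bm}$ admits an $H$-structure if and only if every common prime has infinite exponent in both $\bk$ and $\bm$. In that case, with $C$ the set of common primes,
\[
 \Gr_{\bk,\bm}\simeq\BSU[C^{-1}]\times K(\Z[C^{-1}]/\Z,2).
\]
\end{theorem}
\begin{proof}
Suppose that the condition fails at $p$. After an exchange, $a=v_p(\bk)$ is finite and $0<a\le v_p(\bm)$. Choose maps from $S^2$ and $S^4$ with coordinates $1/p$ and $1/p^a$. An $H$-structure would multiply them to a map $f$ on $S^2\times S^4$ with these restrictions to the axes. The first map has finite order, so it kills the fundamental class in rational homology. Their Cartesian product then does the same, and $z_3(f)=0$. In \eqref{eq:six}, however, $v_p(n/k)\ge-a$ and $v_p(sh)=-a-1$. This is a contradiction.

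Suppose that the condition holds. If $C$ is empty, the telescope is $\BSU$ by \cite[Theorem~3.3]{E}. Otherwise $\bk^\circ=\bm^\circ=\bg$ is infinite, and by Proposition~\ref{prop:reduce} we may use a tower $(n_i,n_i)$ with limit $(\bg,\bg)$. Put $\Lambda=\Z[C^{-1}]$ and $T=\Tel_iB\PU(n_i)$. The space $T$ has $\pi_2=\Lambda/\Z$, higher even groups $\Lambda$, and zero odd groups. By Lemma~\ref{lem:groups}, the map $\Gr_{\bg,\bg}\to T$ classifying the core is an equivalence.

Localization $T\to T[C^{-1}]$ kills $\pi_2$ and preserves the other groups. Together with the second Postnikov projection it gives $T\simeq T[C^{-1}]\times K(\Lambda/\Z,2)$. The map $\Tel_i\BSU(n_i)\to T[C^{-1}]$ is an isomorphism on homotopy groups. The bonding maps of its source take direct sums of $n_{i+1}/n_i$ copies. Stabilization identifies this source with the telescope of the corresponding power maps of $\BSU$, which is $\BSU[C^{-1}]$. Both factors in the resulting product are $H$-spaces.
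\end{proof}

\section{The multiplicities of a single core}\label{sec:index}

Every $M_k$-bundle on $X$ embeds at some power of $k$. This goes back to Donovan and Karoubi \cite[Lemma~12]{DK}; see \cite[Section~7]{obstruct}. Define the \emph{embedding index} $e(\Bun)$ as the greatest common divisor of the $m$ for which $\Bun$ embeds in $\underline M_{km}$. The following theorem gives the optimal power. Its proof uses the obstruction groups considered for coprime ranks in \cite[Section~4]{obstruct}.

\begin{theorem}[The embedding index]\label{thm:index}
Let $\Bun=\End(V)$ be an $M_k$-bundle over $X$, with $V$ twisted by $\alpha$, and let $d=\dim X$.
\begin{enumerate}
\item The index $e(\Bun)$ is the least positive $m$ satisfying \eqref{eq:ideal}. For $2m+1\ge d$, the bundle embeds in $\underline M_{km}$ if and only if $e(\Bun)\mid m$.
\item The bundle embeds at multiplicity $k^{\lfloor d/2\rfloor}$. In particular $e(\Bun)\mid k^{\lfloor d/2\rfloor}$.
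\item An integer $m\ge1$ is a multiplicity for all $M_k$-bundles over all bases of dimension at most $d$ if and only if $k^{\lfloor d/2\rfloor}\mid m$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (2) we construct an embedding of multiplicity $k^j$ over the $(2j+1)$-skeleton by induction on $j$. The bundle is trivial over the $1$-skeleton, which settles $j=0$. Suppose that an embedding of multiplicity $m=k^{j-1}$ is given over the $(2j-1)$-skeleton. On each $2j$-cell the obstruction to extending it lies in $\pi_{2j-1}\Fr_{k,m}$. Since $m\ge2^{j-1}\ge j$, formula \eqref{eq:frames} applies. Tensor the embedding with $1_k$. This acts on the obstructions by the map
\[
 \Lambda(km)/\Lambda(m)\longrightarrow\Lambda(k^2m)/\Lambda(km),
\]
which is zero. The amplified embedding therefore extends over the $2j$-cells. It extends over the $(2j+1)$-cells because $\pi_{2j}\Fr_{k,km}=0$. Take $j=\lfloor d/2\rfloor$.

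The integers satisfying \eqref{eq:ideal} form a subgroup of $\Z$. By Lemma~\ref{lem:mult} it contains all multiplicities, and its positive elements with $2m+1\ge d$ are multiplicities. It is nonzero by (2), so it equals $e(\Bun)\Z$. This proves (1).

A multiple of a multiplicity is again one, which gives sufficiency in (3). For necessity put $j=\lfloor d/2\rfloor$ and take $V=H\oplus\one^{k-1}$ on $\CP^j$. Then
\[
 K^0(\CP^j)/([V])=\Z[y]/(y^{j+1},k+y)=\Z/k^{j+1},
\]
so $e(\End(V))=k^j$.
\end{proof}

Thus $\Bun$ has a coprime embedding exactly when $e(\Bun)=1$. On $S^2$, the equation $(k+c\beta)(m+c'\beta)=km$ reads $mc+kc'=0$. For $[V]=k+c\beta$ we obtain
\begin{equation}\label{eq:S2}
 e(\End(V))=\text{the order of }c/k\text{ in }\Q/\Z .
\end{equation}
Applying the theorem to the universal core removes the dependence on the dimension of the base.

\begin{proposition}\label{prop:free}
Let $m^\circ$ be the largest divisor of $m$ whose primes divide $k$. The universal core on $\Gr_{k,m}$ has index $m^\circ$. Over an arbitrary base, an $M_k$-bundle which embeds at multiplicity $m$ embeds at every positive multiple $s$ of $m^\circ$ with $2s+1\ge(k^2-1)(m^2-1)$.
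\end{proposition}
\begin{proof}
The index divides $m$ and a power of $k$, so it divides $m^\circ$. Let $a=v_p(k)\ge1$ and $b=v_p(m)$. There is a core which embeds at multiplicity $m$ and has index $p^b$. For $b\ge a$ use Lemma~\ref{lem:test} with $ja-t=b$. For $b<a$ use \eqref{eq:S2} with $c=k/p^b$. This core is a pullback of the universal one, so $p^b$ divides the universal index. Finally, $\Gr_{k,m}$ is a closed smooth manifold of dimension $(k^2-1)(m^2-1)$. Apply Theorem~\ref{thm:index}(1) there and pull the embedding back.
\end{proof}

\section{Stabilization by an arbitrary UHF algebra}\label{sec:uhf}

Fix $k\ge2$ and any infinite supernatural number $\bm$. Put $A=M_\bm$ and $D=M_k\otimes A$. The homotopy groups of $\Aut(A)$ were computed by Thomsen \cite{Thomsen}. This group is contractible for $\bm=\ell^\infty$ \cite[Theorem~2.3]{DP}, and for $(k,\ell)=1$ the equivalence \eqref{eq:fibre} below then reduces to \cite[Theorem~4.1]{E}. We follow the proof given there, keeping the automorphisms of the commutant.

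\begin{theorem}[Telescopes of fixed core rank]\label{thm:fixed}
There is a weak equivalence over $B\PU(k)$
\begin{equation}\label{eq:fibre}
 \Gr_{k,\bm}\simeq\hofib\bigl(B\PU(k)\times B\Aut(A)\xrightarrow{\ \otimes\ }B\Aut(D)\bigr).
\end{equation}
Two such telescopes $\Gr_{k,\bm}$ and $\Gr_{k',\bm'}$ are homotopy equivalent if and only if $k=k'$ and $v_p(\bm)=v_p(\bm')$ for every prime $p\mid k$.
\end{theorem}
\begin{proof}
Put $P=\PU(k)$ and $E=\Emb(M_k,D)$. Under every embedding the matrix unit $e_{11}$ has trace $1/k$. In a UHF algebra the trace classifies projections up to equivalence, so $\UU(D)$ acts transitively on $E$. For $\psi$ near $\varphi$, the polar part of $\sum_i\psi(e_{i1})\varphi(e_{1i})$ is a unitary conjugating $\varphi$ to $\psi$, and it is continuous in $\psi$. These local sections give principal bundles
\[
 \UU(A)\to\UU(D)\to E,\qquad \Aut(A)\to\Aut(D)\to E .
\]
The telescopes of $\UU(m_i)$ and $\UU(km_i)$ map to $\UU(A)$ and $\UU(D)$ by weak equivalences. Indeed the conditional expectations onto the matrix stages converge uniformly on compact sets. Linear interpolation followed by polar decomposition then deforms a compact family of unitaries into one stage, and fixes the members already there. Comparing homotopy sequences shows that the $P$-equivariant map $\Tel_i\Fr_{k,m_i}\to E$ is a weak equivalence.

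The action of $P$ on each frame space is principal, so Borel constructions give $\Gr_{k,\bm}\simeq E_{hP}$ over $BP$. The second principal bundle identifies $E_{hP}$ with the Borel construction of $\Aut(D)$ for the action of $P\times\Aut(A)$. This is the homotopy fibre in \eqref{eq:fibre}.

By \eqref{eq:frames}, the fibre $E$ of $E_{hP}\to BP$ has odd groups $\Lambda(k\bm)/\Lambda(\bm)$ and zero even groups. The odd groups are finite and depend only on the exponents at the primes of $k$. If $\bm,\bm'$ agree at these primes, both amplifications to their least common multiple are equivalences on fibres, and hence on telescopes.

Conversely, $\Gr_{k,\bm}$ has the rational homotopy groups of $B\PU(k)$. The last nonzero one is in degree $2k$, so the homotopy type determines $k$. For $p\mid k$ put $a=v_p(k)$ and $b=v_p(\bm)$. The group $\pi_2$ determines $\min(a,b)$. If this is less than $a$, it is $b$. Otherwise the first assertion of Proposition~\ref{prop:exponents} determines $b$.
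\end{proof}

\begin{theorem}[Embeddings and UHF triviality]\label{thm:uhf}
Let $\Bun$ be any $M_k$-bundle over $X$. The following are equivalent.
\begin{enumerate}
\item $e(\Bun)$ divides $\bm$.
\item $\Bun$ embeds in $\underline M_{km}$ for some integer $m\mid\bm$.
\item $\Bun\otimes\Cun\cong X\times D$ for some locally trivial bundle $\Cun$ with fibre $A$.
\item $\Bun$ embeds in $X\times D$.
\end{enumerate}
Let $n$ be the product of $p^{v_p(\bm)}$ over the primes $p\mid k$ with $v_p(\bm)<\infty$. Then
\begin{equation}\label{eq:trivial}
 \Bun\otimes A\cong X\times D\quad\Longleftrightarrow\quad e(\Bun\otimes M_n)\mid\bm/n .
\end{equation}
Triviality of $\Bun\otimes A$ is equivalent to \textup{(1)--(4)} for all $X$ and $\Bun$ if and only if $n=1$.
\end{theorem}
\begin{proof}
If (1) holds, then $\bm$ has arbitrarily large integer divisors which are multiples of $e(\Bun)$, and Theorem~\ref{thm:index} gives (2). The converse follows from the definition of the index. Given (2), tensor the commutant with $M_{\bm/m}$ to obtain (3). Restriction to the first factor gives (3)$\Rightarrow$(4). An embedding as in (4) lifts the classifying map of $\Bun$ to $E_{hP}$. By the preceding proof the lift deforms into a finite stage, which gives (2).

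We prove \eqref{eq:trivial} first for $n=1$. Necessity is (3)$\Rightarrow$(1). For sufficiency we use an Eilenberg swindle with successive commutants. Let $\Sigma$ be the set of primes of infinite exponent in $\bm$, and put $m_0=k$. List each prime in $\Sigma$ infinitely often and each remaining prime power $p^{v_p(\bm)}\ne1$ once. Cutting this list into blocks gives $\bm=m_1m_2\cdots$ with $m_i\ge\max(2,\dim X)$ for $i\ge1$. Since $n=1$, a prime outside $\Sigma$ divides at most one of $m_0,m_1,m_2,\dots$. These properties persist if we multiply the $m_i$, $i\ge1$, by primes in $\Sigma$.

Starting with $\Cun_0=\Bun$, we construct $M_{m_i}$-bundles $\Cun_i$ such that every $\Cun_i\otimes\Cun_{i+1}$ is trivial. Suppose that $\Cun_i$ has been constructed. All primes of $e(\Cun_i)$ lie in $\Sigma$. For $i=0$ they divide both $k$ and $\bm$. For $i\ge1$ they divide $m_i$ by Theorem~\ref{thm:index}(2), and they divide $m_{i-1}$ because $\Cun_i$ embeds at that multiplicity. We may therefore multiply $m_{i+1}$ by $e(\Cun_i)$. By Theorem~\ref{thm:index}(1), $\Cun_i$ then embeds at multiplicity $m_{i+1}$. Let $\Cun_{i+1}$ be its commutant.

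All the $\Cun_i$ are trivial over the open stars. An infinite tensor product of continuous families of automorphisms is point-norm continuous. Hence $\bigotimes_{i\ge0}\Cun_i$ is a locally trivial bundle, and its two groupings give
\[
 X\times D\ \cong\ \bigotimes_{i\ge0}(\Cun_{2i}\otimes\Cun_{2i+1})
 \ \cong\ \Bun\otimes\bigotimes_{i\ge1}(\Cun_{2i-1}\otimes\Cun_{2i})\ \cong\ \Bun\otimes A .
\]

In general $\Bun\otimes A=(\Bun\otimes M_n)\otimes M_{\bm/n}$. Every prime of $kn$ has exponent zero or infinity in $\bm/n$, so the case just proved gives \eqref{eq:trivial}.

If $n=1$, the right side of \eqref{eq:trivial} is (1). If a prime $p$ divides $n$, take $\Bun=\End(V)$ on $S^2$ with $[V]=k+(k/p)\beta$. By \eqref{eq:S2}, both $\Bun$ and $\Bun\otimes M_n$ have index $p$. This prime divides $\bm$ and does not divide $\bm/n$. Thus (1) holds while $\Bun\otimes A$ is nontrivial.
\end{proof}

\paragraph{Further questions.}
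Theorem~\ref{thm:main} excludes towers with a prime of infinite exponent in both limits. For these towers, Propositions~\ref{prop:reduce} and~\ref{prop:exponents} still give the same classification if at most one common prime has unequal exponents. We do not determine the homotopy types in the remaining case. There $\Lambda(\bg)$ has automorphisms other than $\pm1$, and the proof of Lemma~\ref{lem:sign} yields only congruences between them. A second question concerns Proposition~\ref{prop:free}. Its divisibility condition is necessary for the universal core, but we do not know whether the quadratic bound in $m$ can be replaced by a linear one.

\end{document}
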